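\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\E{\mathbb{E}}\def\R{\mathbb{R}}\def\dbS{\mathbb{S}}\def\LF{L^2_{\mathbb{F}}}
\def\sM{\mathscr{M}}\def\sL{\mathscr{L}}\def\sN{\mathscr{N}}
\def\cA{\mathcal{A}}\def\cC{\mathcal{C}}\def\cL{\mathcal{L}}\def\cR{\mathcal{R}}\def\cX{\mathcal{X}}
\def\bE{\mathbf{E}}\def\bF{\mathbf{F}}\def\bG{\mathbf{G}}\def\bH{\mathbf{H}}\def\bK{\mathbf{K}}\def\bV{\mathbf{V}}
\def\G{\Gamma}\def\Th{\Theta}\def\La{\Lambda}\def\Si{\Sigma}\def\e{\varepsilon}
\def\lan{\langle}\def\ran{\rangle}\def\les{\leqslant}\def\ges{\geqslant}
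\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bf An Exact Semidefinite Characterization of Saddle Points for Linear Quadratic Stochastic Differential Games in an Infinite Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We study two-person zero-sum linear quadratic games in an infinite horizon, with noise depending on the state and on both controls. A closed-loop saddle point is shown to exist if and only if one explicit system of linear matrix inequalities is feasible. No stabilizability, detectability, definiteness or invertibility is assumed. Every feasible point contains the stabilizing solution of the algebraic Riccati equation, and the feasible set parametrizes all saddle gains. Consequently, saddle points can be computed, up to an arbitrarily small change of the weights, in time polynomial in the input length and the logarithms of the accuracy and of the closed-loop energy. The key step is to impose the inequalities on the Gramian of the stochastic Hamiltonian system, whose symplectic structure makes this relaxation exact.

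\medskip
\noindent{\bf Keywords:} stochastic differential game, zero-sum, infinite horizon, closed-loop saddle point, algebraic Riccati equation, stabilizing solution, linear matrix inequality.

\medskip
\noindent{\bf AMS Mathematics Subject Classification.} 93E20, 91A23, 49N10, 49N70, 90C22.

\section{Introduction}

Let $W=(W_1,\dots,W_d)$ be a standard Brownian motion on a complete probability space, and let $\mathbb F$ be its augmented natural filtration. We denote by $\LF$ the space of progressively measurable processes $\varphi$, of the appropriate dimension, with $\|\varphi\|^2=\E\int_0^\infty|\varphi|^2dt<\infty$. Two players control the equation
\begin{equation}\label{state}
dX=(AX+Bu)\,dt+\sum_{k=1}^d(C_kX+D_ku)\,dW_k,\quad t\ges0,\qquad X(0)=x\in\R^n.
\end{equation}
Here $u=(u_1;u_2)$, a semicolon denotes vertical stacking, Player $i$ chooses $u_i\in\R^{m_i}$, and $m=m_1+m_2$. The coefficients are constant matrices. A control $u\in\LF$ is {\it admissible} for $x$ if $X\in\LF$. For such a control we set
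\begin{equation}\label{cost}
J(x;u)=\E\int_0^\infty\lan\Xi\xi,\xi\ran dt,\qquad \xi=(X;u),\qquad
\Xi=\begin{pmatrix}Q&S^T\\S&R\end{pmatrix}\in\dbS^{n+m},
\end{equation}
where $\dbS^l$ is the space of symmetric matrices of order $l$. Player 1 minimizes $J$ and Player 2 maximizes it. We call this game Problem (LQG). For $P\in\dbS^n$, put
\begin{gather*}
\sM(P)=PA+A^TP+\sum_kC_k^TPC_k+Q,\qquad \sL(P)=PB+\sum_kC_k^TPD_k+S^T,\\
\sN(P)=R+\sum_kD_k^TPD_k,
\end{gather*}
and let $\sN_{ii}(P)\in\dbS^{m_i}$ be the diagonal blocks of $\sN(P)$. Sun--Yong--Zhang \cite{SYZ} proved that the game has a closed-loop saddle point exactly when the algebraic Riccati equation (ARE, for short)
\begin{gather}
\sM(P)-\sL(P)\sN(P)^\dag\sL(P)^T=0,\qquad \cR(\sL(P)^T)\subseteq\cR(\sN(P)),\label{ARE}\\
\sN_{11}(P)\ges0,\qquad \sN_{22}(P)\les0\label{sign}
\end{gather}
has a stabilizing solution. Here $\dag$ is the pseudo-inverse and $\cR$ the range. This leaves the question of when such a solution exists and how to find it. We answer it for arbitrary coefficients.

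Two special cases are classical. Without noise and with $R$ invertible, one inspects the stable invariant subspace of the Hamiltonian matrix \cite{LR}. With one player, the stabilizing solution is the maximal solution of a linear matrix inequality (LMI, for short). This goes back to Willems \cite{Wi} in 1971. It was extended to indefinite stochastic problems in 2000--2001 by Ait Rami--Zhou \cite{AZ}, Ait Rami--Zhou--Moore \cite{AZM} and Yao--Zhang--Zhou \cite{YZZ}. For stochastic games neither method applies: the ARE is rational in $P$, and its left side is neither convex nor concave.

The available results for games therefore impose additional structure. LMI conditions are known for stochastic $H_\infty$ problems, where the payoff has the form $\|z\|^2-\gamma^2\|u_2\|^2$; see Hinrichsen--Pritchard \cite{HP}. In 2020, Dragan--Aberkane--Morozan \cite{DAM} gave existence conditions under sign restrictions on the weights. In 2024, Sun--Yong \cite{SY24} pointed out that \cite{SYZ} contains no sufficient condition for solvability. They proved existence when the uncontrolled system is stable and $J$ is uniformly convex--concave. Iterative methods were developed by Feng--Anderson \cite{FA} and recently by Wang \cite{Wa}. The latter treats noise depending on both controls. It requires strict signs in (\ref{sign}), detectability, and the existence of a feedback for which an auxiliary ARE has a stabilizing solution. Watanabe--Pai--Zheng \cite{WPZ} studied deterministic games by semidefinite duality, assuming that the stabilizing solution exists.

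Our main result, Theorem \ref{main}, states that closed-loop solvability is equivalent to the feasibility of the LMI system (\ref{LMI}). Its unknowns are $P$ and a symmetric matrix $\G$ of order $(d+2)n+m$. The result covers singular $\sN(P)$, indefinite $P$, and systems that neither player can stabilize alone. It leads to a polynomial-time algorithm (Theorem \ref{alg}) that needs no initial stabilizer. To our knowledge, no exact convex criterion and no such algorithm were known for the general game. As a by-product, for stable systems open-loop solvability implies closed-loop solvability (Theorem \ref{open}). For one player this is due to Sun--Yong \cite{SY18}. Li--Shi--Yong \cite{LSY} asked, in a mean-field setting, whether the two notions are equivalent for games. Without mean-field terms, Theorem \ref{open} and Example \ref{ex2} give the answer.

Several ingredients are borrowed. Gramian variables are standard in control \cite{YZZ,WPZ}. Regarding a forward-backward system as a forward control system is an idea of Ma--Yong \cite{MY}. The link between Riccati equations and Lagrangian subspaces is classical \cite{LR}, and the Lyapunov function in Lemma \ref{bsde} comes from \cite{SYZ}. What is new is the convex relaxation of the Hamiltonian system, in which $P$ appears linearly, and the proof that it is exact.

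Section 2 contains the definitions and some auxiliary facts. In Section 3 we prove the exactness of the relaxation, together with an error bound. Saddle points are characterized in Section 4 and computed in Section 5. We close with two examples in Section 6.

\section{Preliminary Results}

We write $|\cdot|$ for the Euclidean (Frobenius) norm. For a matrix $\G\ges0$ and a quadratic form $f(\omega)=\lan\Phi\omega,\omega\ran$, let $\G[f]=\tr(\Phi\G)$. Note that $f\les g$ implies $\G[f]\les\G[g]$.

The system $dX=AXdt+\sum_kC_kXdW_k$, denoted by $[A,C]$, is {\it $L^2$-stable} if all its solutions belong to $\LF$. The following consequences are standard; see \cite[Section 2]{SYZ} and \cite[Chapter 1]{Da}. The solutions decay exponentially in mean square. For each $\Phi\in\dbS^n$, the equation $TA+A^TT+\sum_kC_k^TTC_k+\Phi=0$ has a unique solution, given by $\lan Tx,x\ran=\E\int_0^\infty\lan\Phi X,X\ran dt$. If terms in $\LF$ are added to the drift and the diffusion, the solution belongs to $\LF$ and depends continuously on them.

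A matrix $\Th\in\R^{m\times n}$ is a {\it stabilizer} if the system with coefficients $A_\Th=A+B\Th$ and $C_{k,\Th}=C_k+D_k\Th$ is $L^2$-stable. If $X^1,\dots,X^n$ are its solutions starting from the standard basis vectors, the {\it energy} of $\Th$ is
$$\rho(\Th)=\sum_{i=1}^n\big(\|X^i\|^2+\|\Th X^i\|^2\big).$$

\begin{definition}
(i) An admissible control $\bar u$ is an {\it open-loop saddle point} at $x$ if
$$J(x;(\bar u_1;u_2))\les J(x;\bar u)\les J(x;(u_1;\bar u_2))$$
for all admissible $(\bar u_1;u_2)$ and $(u_1;\bar u_2)$. The game is {\it open-loop solvable} if there is one at every $x$.

(ii) Let $\Th$ be a stabilizer and $\bar v\in\LF$. The pair $(\Th,\bar v)$ is a {\it closed-loop saddle point} if, for every $x$, $\bar v$ is a saddle point of $v=(v_1;v_2)\mapsto J(x;\Th X+v)$ on $\LF$. We then call $\Th$ a {\it saddle gain} and the game {\it closed-loop solvable}.
\end{definition}

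Part (ii) agrees with \cite[Definition 5.2]{SYZ}, because a unilateral change of gain that preserves stability can be absorbed in $v_i$. Next, set
$$\Xi_P=\begin{pmatrix}\sM(P)&\sL(P)\\ \sL(P)^T&\sN(P)\end{pmatrix}.$$
By It\^o's formula, for every admissible $u$ and every $P\in\dbS^n$,
\begin{equation}\label{ito}
J(x;u)=\lan Px,x\ran+\E\int_0^\infty\lan\Xi_P\xi,\xi\ran dt.
\end{equation}

\begin{definition}
We call $(P,\Th)\in\dbS^n\times\R^{m\times n}$ a {\it stabilizing pair} if $\Th$ is a stabilizer and $\Xi_P(I;\Th)=0$.
\end{definition}

The equation $\Xi_P(I;\Th)=0$ says that (\ref{ARE}) holds and that $\Th=-\sN^\dag\sL^T+(I-\sN^\dag\sN)\Pi$ for some $\Pi$. Thus the stabilizing solutions in the sense of \cite[Definition 5.5]{SYZ} are the first components of stabilizing pairs that satisfy (\ref{sign}). Since $\Xi_P$ is symmetric, a stabilizing pair satisfies
\begin{equation}\label{factor}
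\Xi_P=(-\Th^T;I)\big(\sL(P)^T,\sN(P)\big)=(-\Th,I)^T\sN(P)(-\Th,I).
\end{equation}

The next lemma is the homogeneous case of \cite[Theorem 5.7]{SYZ}, where $d=1$. We include a proof for general $d$.

\begin{lemma}\label{syz}
$(\Th,\bar v)$ is a closed-loop saddle point if and only if there is a $P$ such that $(P,\Th)$ is a stabilizing pair, $(\ref{sign})$ holds, and $\sN(P)\bar v=0$. The value of the game is then $\lan Px,x\ran$.
\end{lemma}

\begin{proof}
Given a stabilizer $\Th$, let $P$ be the unique solution of the Lyapunov equation $(I;\Th)^T\Xi_P(I;\Th)=0$, and put $\Upsilon=\sL(P)^T+\sN(P)\Th$. Then $(P,\Th)$ is a stabilizing pair if and only if $\Upsilon=0$. By (\ref{ito}),
$$J(x;\Th X+v)=\lan Px,x\ran+\E\int_0^\infty\big[2\lan\Upsilon X,v\ran+\lan\sN(P)v,v\ran\big]dt.$$
At a closed-loop saddle point, the derivative in $v$ vanishes for every $x$. Subtracting the derivatives for $x$ and for $0$ gives $\Upsilon X^x=0$, where $X^x$ is the state corresponding to $x$ and $v=0$. By continuity at $t=0$, we get $\Upsilon=0$. When $\Upsilon=0$, the displayed formula shows that $\bar v$ is a saddle point exactly when (\ref{sign}) holds and $\sN(P)\bar v=0$.
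\end{proof}

For square matrices $\cA,\cC_1,\dots,\cC_d$, write $\cL(\Si)=\cA\Si+\Si\cA^T+\sum_k\cC_k\Si\cC_k^T$.

\begin{lemma}\label{lyap}
Suppose that $\Si\ges0$ and $\cL(\Si)+UU^T\les0$. Then there is a subspace $V$, invariant under $\cA$ and all $\cC_k$, such that $\cR(U)\subseteq V\subseteq\cR(\Si)$ and every solution of $d\cX=\cA\cX dt+\sum_k\cC_k\cX dW_k$ starting in $V$ decays exponentially in mean square.
\end{lemma}

\begin{proof}
If $\cX(0)=p$, then $\E[\cX(t)\cX(t)^T]=e^{t\cL}(pp^T)$. Hence $e^{t\cL}$ preserves the order of symmetric matrices, and
$$\int_0^\tau e^{t\cL}(UU^T)dt\les\Si-e^{\tau\cL}(\Si)\les\Si.$$
So $\Si_0=\int_0^\infty e^{t\cL}(UU^T)dt$ exists and $\Si_0\les\Si$. The entries of the integrand are integrable exponential polynomials, so they decay exponentially. Therefore $e^{t\cL}(\Si_0)$ decays exponentially, and $\cL(\Si_0)+UU^T=0$.

Let $V=\cR(\Si_0)\subseteq\cR(\Si)$. For $v\in\ker\Si_0$, the last equation gives $\sum_k|\Si_0^{1/2}\cC_k^Tv|^2+|U^Tv|^2=0$. Thus $\cC_k^Tv\in\ker\Si_0$ and $U^Tv=0$. Applying the equation to $v$, we also get $\cA^Tv\in\ker\Si_0$. Hence $V$ is invariant and contains $\cR(U)$. Finally, each $p\in V$ satisfies $pp^T\les c\Si_0$ for some $c$, which gives the decay.
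\end{proof}

\begin{lemma}\label{reg}
Let $E,F,G_1,\dots,G_d$ be matrices of the same size, and let $\G\ges0$. Put
$$\La=-\Big(F\G E^T+E\G F^T+\sum_kG_k\G G_k^T\Big),\qquad\Si=E\G E^T,\qquad K=\G E^T\Si^\dag.$$
Then $EKp=p$ for $p\in\cR(\Si)$, and $K\Si K^T\les\G$. Moreover, $\cL(\Si)+\La\les0$ for $\cA=FK$ and $\cC_k=G_kK$.
\end{lemma}

\begin{proof}
We have $EK=\Si\Si^\dag$. Also $K\Si=\G E^T$, because $\ker\Si=\ker(\G E^T)$. Finally, $K\Si K^T=\G^{1/2}\Pi\G^{1/2}\les\G$, where $\Pi$ is the orthogonal projection onto $\cR(\G^{1/2}E^T)$. The last assertion follows by substitution.
\end{proof}

\begin{lemma}\label{gain}
Take $E=(I,0)$, $F=(A,B)$ and $G_k=(C_k,D_k)$ in Lemma $\ref{reg}$. Let $\G^\circ\in\dbS^{n+m}$ be positive semidefinite, with blocks $\G_{xx},\G_{ux},\G_{uu}$, and suppose that its matrix $\La$ satisfies $\La\ges\frac12I$. Then $\G_{xx}\ges(16|F|^2\tr\G^\circ)^{-1}I$, the matrix $\Th=\G_{ux}\G_{xx}^{-1}$ is a stabilizer, and
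$$(I;\Th)\G_{xx}(I;\Th)^T\les\G^\circ,\qquad|\Th|\les4|F|\tr\G^\circ.$$
\end{lemma}

\begin{proof}
For a unit vector $v$,
$$\tfrac12\les-2v^TF\G^\circ E^Tv\les2|F|(\tr\G^\circ)^{1/2}(v^T\G_{xx}v)^{1/2}.$$
This is the first claim. Now $K=(I;\Th)$, and Lemmas \ref{reg} and \ref{lyap}, with $U=I/\sqrt2$, give the stability and the matrix inequality. Taking the trace of that inequality bounds $|\Th|$.
\end{proof}

\begin{lemma}\label{bsde}
Let $[A,C]$ be $L^2$-stable, and let $T>0$ solve $TA+A^TT+\sum_kC_k^TTC_k+I=0$. For vectors $\eta=Tp$, $\zeta_k=Tq_k$ and $\varphi$,
\begin{equation}\label{square}
\begin{aligned}
&-2\Big\lan T^{-1}\eta,A^T\eta+\sum_kC_k^T\zeta_k+\varphi\Big\ran+\sum_k\lan T^{-1}\zeta_k,\zeta_k\ran\\
&\qquad=|p|^2+\sum_k|T^{1/2}(q_k-C_kp)|^2-2\lan p,\varphi\ran.
\end{aligned}
\end{equation}
For each $\varphi\in\LF$, the equation $dY=-(A^TY+\sum_kC_k^TZ_k+\varphi)dt+\sum_kZ_kdW_k$ has a solution $(Y,Z)\in\LF$.
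\end{lemma}

\begin{proof}
To obtain (\ref{square}), substitute $-2\lan TAp,p\ran=|p|^2+\sum_k\lan TC_kp,C_kp\ran$. The second assertion is proved as in \cite[Theorem 3.3]{SYZ}. If $\varphi$ vanishes after time $\tau$, solve the backward equation on $[0,\tau]$ with $Y(\tau)=0$ and extend the solution by zero. It\^o's formula for $\lan T^{-1}Y,Y\ran$ and (\ref{square}) give $|Y(0)|+\|Y\|+\|Z\|\les c\|\varphi\|$, with $c$ independent of $\tau$. The general case follows by linearity and density.
\end{proof}

\section{Gramians of the Hamiltonian System}

Let $\nu=(d+2)n+m$, and write $\omega\in\R^\nu$ as $\omega=(x;u;y;z_1;\dots;z_d)$, with $y,z_k\in\R^n$. Define matrices $\bE,\bF,\bG_k,\bH$ by
\begin{equation}\label{matrices}
\begin{gathered}
\bE\omega=\begin{pmatrix}x\\y\end{pmatrix},\qquad
\bF\omega=\begin{pmatrix}Ax+Bu\\-Qx-S^Tu-A^Ty-\sum_kC_k^Tz_k\end{pmatrix},\qquad
\bG_k\omega=\begin{pmatrix}C_kx+D_ku\\z_k\end{pmatrix},\\
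\bH\omega=Sx+Ru+B^Ty+\sum_kD_k^Tz_k.
\end{gathered}
\end{equation}
For $\omega=(X;u;Y;Z_1;\dots;Z_d)$, the state equation, the adjoint equation and the stationarity condition together read
\begin{equation}\label{Ham}
d(\bE\omega)=\bF\omega\,dt+\sum_k\bG_k\omega\,dW_k,\qquad\bH\omega=0.
\end{equation}
We regard (\ref{Ham}) as a forward system with state $(X;Y)$ and controls $u,Z_1,\dots,Z_d$. For $\G\in\dbS^\nu$ and $P\in\R^{n\times n}$, put
$$\La(\G)=-\Big(\bF\G\bE^T+\bE\G\bF^T+\sum_k\bG_k\G\bG_k^T\Big)\in\dbS^{2n},\qquad U_P=(I;P).$$
Let $\G^\circ$ be the upper left block of $\G$ of order $n+m$. The upper left $n\times n$ block of $\La(\G)$ is the matrix $\La$ that Lemma \ref{gain} associates with $\G^\circ$.

\begin{theorem}\label{core}
The following are equivalent:

{\rm(i)} There is a stabilizing pair.

{\rm(ii)} For every $x\in\R^n$, system $(\ref{Ham})$ has a solution $\omega\in\LF$ with $X(0)=x$.

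{\rm(iii)} There are $\G\in\dbS^\nu$ and $P\in\R^{n\times n}$ such that
\begin{equation}\label{relax}
\G\ges0,\qquad\bH\G=0,\qquad\La(\G)\ges U_PU_P^T.
\end{equation}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). Let $(P,\Th)$ be a stabilizing pair and $X$ the closed-loop state. The equation $\Xi_P(I;\Th)=0$ shows that
\begin{equation}\label{lift}
\omega=(I;\Th;P;PC_{1,\Th};\dots;PC_{d,\Th})X
\end{equation}
solves (\ref{Ham}).

(ii) $\Rightarrow$ (iii). Let $\omega^1,\dots,\omega^n$ be solutions whose initial states $X^i(0)$ are the standard basis vectors. Let $P$ have the (deterministic) columns $Y^i(0)$, and put
\begin{equation}\label{gram}
\G=\sum_{i=1}^n\E\int_0^\infty\omega^i(\omega^i)^Tdt.
\end{equation}
Then $\G\ges0$ and $\bH\G=0$. By It\^o's formula, $\sum_i\E[\bE\omega^i(t)(\bE\omega^i(t))^T]$ converges to $U_PU_P^T-\La(\G)$ as $t\to\infty$. This function of $t$ is integrable, so the limit is zero.

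(iii) $\Rightarrow$ (i). Let $\Si=\bE\G\bE^T$ and $\bK=\G\bE^T\Si^\dag$, and put $\cA=\bF\bK$, $\cC_k=\bG_k\bK$. Note that $\bH\bK=0$. By Lemma \ref{reg}, $\cL(\Si)+U_PU_P^T\les0$. Let $V\subseteq\R^{2n}$ be the subspace given by Lemma \ref{lyap}. A solution $\cX$ of $d\cX=\cA\cX dt+\sum_k\cC_k\cX dW_k$ starting in $V$ stays in $V\subseteq\cR(\Si)$. Hence $\omega=\bK\cX$ satisfies $\bE\omega=\cX$. It is therefore a solution of (\ref{Ham}), and it decays exponentially in mean square.

Take two such solutions $\omega,\omega'$, starting from $(x;y),(x';y')\in V$. By (\ref{matrices}), the drift of $\lan X,Y'\ran$ equals
$$\Big\lan u,B^TY'+\sum_kD_k^TZ_k'\Big\ran-\lan X,QX'+S^Tu'\ran=\lan u,\bH\omega'\ran-\lan\Xi\xi,\xi'\ran=-\lan\Xi\xi,\xi'\ran.$$
So $\lan x,y'\ran=\E\int_0^\infty\lan\Xi\xi,\xi'\ran dt$. The right side is symmetric in the two solutions, and we obtain
\begin{equation}\label{iso}
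\lan x,y'\ran=\lan x',y\ran\qquad\text{for all }(x;y),(x';y')\in V.
\end{equation}
Recall that $\cR(U_P)\subseteq V$. Applying (\ref{iso}) to $U_Px$ and $U_Px'$ gives $P=P^T$. If $(x;y)\in V$, then $(0;y-Px)\in V$, and pairing this vector with $U_Px'$ gives $\lan x',y-Px\ran=0$ for all $x'$. Consequently $V=\cR(U_P)$.

Since $\bE\bK U_P=U_P$, we may write $\bK U_P=(I;\Th;P;\Psi_1;\dots;\Psi_d)$. The invariance of $\cR(U_P)$ under $\cC_k$ gives $\Psi_k=PC_{k,\Th}$. Its invariance under $\cA$ gives
$$PA_\Th+Q+S^T\Th+A^TP+\sum_kC_k^TPC_{k,\Th}=0,$$
that is, $\sM(P)+\sL(P)\Th=0$. The identity $\bH\bK U_P=0$ reads $\sL(P)^T+\sN(P)\Th=0$. Finally, the first component of the solution $\cX$ starting from $U_Px$ is the state of (\ref{state}) under $u=\Th X$. Hence $\Th$ is a stabilizer.
\end{proof}

We next show that approximate solutions of (\ref{relax}) determine $P$ in a stable way, even when $\sN(P)$ is singular. Let $\kappa\ges2$ be an upper bound for $n,m,d$ and the norms of $A,B,C_k,D_k,\Xi$. We write $a\lesssim b$ if $a\les\kappa^cb$ with an absolute constant $c$.

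\begin{proposition}\label{error}
Let $(P_*,\Th_*)$ be a stabilizing pair with $\rho(\Th_*)\les\kappa$. Then $|P_*|+|\Th_*|\lesssim1$. If $\delta\ges0$ and
\begin{equation}\label{approx}
\G\ges0,\qquad\tr(\bH\G\bH^T)\les\delta,\qquad\La(\G)+\delta I\ges U_PU_P^T,
\end{equation}
then
$$|P-P_*|^2+\G\big[\,|\sL(P_*)^Tx+\sN(P_*)u|^2\,\big]\lesssim\delta.$$
\end{proposition}

\begin{proof}
Write $A_*,C_{k*}$ for the closed-loop coefficients, and $\sM_*,\sL_*,\sN_*$ for the values of $\sM,\sL,\sN$ at $P_*$. The identity $\lan P_*x,x\ran=J(x;\Th_*X)$ gives $|P_*|\lesssim1$. The matrix $\sum_i\E\int_0^\infty\xi^i(\xi^i)^Tdt$, with $\xi^i=(X^i;\Th_*X^i)$, has trace $\rho(\Th_*)$ and satisfies the hypothesis of Lemma \ref{gain} with $\La=I$. Hence $|\Th_*|\lesssim1$. Let $T$ solve $TA_*+A_*^TT+\sum_kC_{k*}^TTC_{k*}+I=0$. Then $\tr T\les\rho(\Th_*)$. Testing the equation on an eigenvector shows that each eigenvalue $\lambda$ of $T$ satisfies $1\les2\lambda|A_*|$. Thus $|T|+|T^{-1}|\lesssim1$.

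Introduce the following linear functions of $\omega$:
$$\eta=y-P_*x=Tp,\qquad\zeta_k=z_k-P_*(C_kx+D_ku)=Tq_k,\qquad e=\bH\omega.$$
Direct substitution gives
\begin{gather}
e=\sL_*^Tx+\sN_*u+B^T\eta+\sum_kD_k^T\zeta_k,\label{e}\\
(-P_*,I)\bF\omega=-\Big(\sM_*x+\sL_*u+A^T\eta+\sum_kC_k^T\zeta_k\Big).\nonumber
\end{gather}
By (\ref{factor}), $\sM_*x+\sL_*u=-\Th_*^T(\sL_*^Tx+\sN_*u)$. Therefore
$$(-P_*,I)\bF\omega=-\Big(A_*^T\eta+\sum_kC_{k*}^T\zeta_k-\Th_*^Te\Big),\qquad(-P_*,I)\bG_k\omega=\zeta_k.$$
Let $\bV=(-P_*,I)^TT^{-1}(-P_*,I)\ges0$ and $g(\omega)=2\lan\bV\bE\omega,\bF\omega\ran+\sum_k\lan\bV\bG_k\omega,\bG_k\omega\ran$. Applying (\ref{square}) to the closed-loop system with $\varphi=-\Th_*^Te$, we find
$$g(\omega)\ges\tfrac12|p|^2+\sum_k|T^{1/2}(q_k-C_{k*}p)|^2-2|\Th_*|^2|e|^2.$$
On the other hand, (\ref{approx}) gives
$$\G[g]=-\tr(\bV\La(\G))\les\delta\tr\bV-\tr\big((P-P_*)^TT^{-1}(P-P_*)\big).$$
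Since $\G[|e|^2]\les\delta$, it follows that
$$|T^{-1/2}(P-P_*)|^2+\G\Big[\tfrac12|p|^2+\sum_k|T^{1/2}(q_k-C_{k*}p)|^2\Big]\les\delta\big(\tr\bV+2|\Th_*|^2\big).$$
Hence $|P-P_*|^2+\G[|\eta|^2+\sum_k|\zeta_k|^2]\lesssim\delta$, and (\ref{e}) completes the proof.
\end{proof}

\begin{corollary}\label{param}
If $(\G,P)$ satisfies $(\ref{relax})$, then $\G_{xx}>0$ and $(P,\G_{ux}\G_{xx}^{-1})$ is a stabilizing pair. Every stabilizing pair arises in this way, and all of them have the same first component.
\end{corollary}

\begin{proof}
By Theorem \ref{core} a stabilizing pair exists. Let $(P_*,\Th_*)$ be any one. Proposition \ref{error}, with $\delta=0$ and $\kappa$ large, gives $P=P_*$, which proves the uniqueness. By Lemma \ref{gain}, $\G_{xx}>0$, the matrix $\Th=\G_{ux}\G_{xx}^{-1}$ is a stabilizer, and
\begin{equation}\label{resid}
\big|(\sL_*^T+\sN_*\Th)\G_{xx}^{1/2}\big|^2\les\G\big[\,|\sL_*^Tx+\sN_*u|^2\,\big].
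\end{equation}
The right side vanishes, so $\Xi_P(I;\Th)=0$ by (\ref{factor}) for $(P_*,\Th_*)$. Conversely, (\ref{lift}) and (\ref{gram}) turn a stabilizing pair $(P,\Th)$ into a solution $(\G,P)$ of (\ref{relax}) with $\G_{ux}=\Th\G_{xx}$.
\end{proof}

\section{Closed-Loop and Open-Loop Saddle Points}

We can now state the main theorem. Every expression in (\ref{LMI}) below is affine in the unknown $(\G,P)$.

\begin{theorem}\label{main}
Problem {\rm(LQG)} is closed-loop solvable if and only if there exist $\G\in\dbS^\nu$ and $P\in\dbS^n$ such that
\begin{equation}\label{LMI}
\G\ges0,\qquad\bH\G=0,\qquad
\begin{pmatrix}\La(\G)&U_P\\U_P^T&I\end{pmatrix}\ges0,\qquad
\sN_{11}(P)\ges0,\qquad\sN_{22}(P)\les0.
\end{equation}
In this case the following hold.

{\rm(i)} All solutions of $(\ref{LMI})$ have the same $P$. It is the stabilizing solution of $(\ref{ARE})$--$(\ref{sign})$, and the value of the game is $\lan Px,x\ran$.

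{\rm(ii)} The closed-loop saddle points are exactly the pairs $(\G_{ux}\G_{xx}^{-1},\bar v)$, where $(\G,P)$ solves $(\ref{LMI})$, $\bar v\in\LF$ and $\sN(P)\bar v=0$.
\end{theorem}

\begin{proof}
By a Schur complement, (\ref{LMI}) consists of (\ref{relax}) and (\ref{sign}). By Corollary \ref{param}, the map $(\G,P)\mapsto(P,\G_{ux}\G_{xx}^{-1})$ sends its solution set onto the set of stabilizing pairs satisfying (\ref{sign}). All the assertions now follow from Lemma \ref{syz}.
\end{proof}

\begin{remark}
The game in \cite{SYZ}, where $d=1$, also has square-integrable nonhomogeneous terms. By \cite[Theorem 5.7]{SYZ}, it is closed-loop solvable if and only if (\ref{ARE})--(\ref{sign}) has a stabilizing solution and a linear backward equation has a solution obeying a range condition. Theorem \ref{main} decides the first requirement. The second holds automatically when $\sN(P)$ is invertible, by \cite[Theorem 3.3]{SYZ}.
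\end{remark}

We turn to open-loop saddle points. If $[A,C]$ is $L^2$-stable, every $u\in\LF$ is admissible, and the convexity--concavity condition reads
\begin{equation}\label{CC}
J(0;(u_1;0))\ges0\ges J(0;(0;u_2)),\qquad u_1,u_2\in\LF.
\end{equation}
No uniformity is required in (\ref{CC}).

\begin{theorem}\label{open}
Let $[A,C]$ be $L^2$-stable. Then Problem {\rm(LQG)} is open-loop solvable if and only if $(\ref{CC})$ holds and $(\ref{LMI})$ is feasible. In particular, open-loop solvability implies closed-loop solvability. In this case the open-loop saddle points are exactly the controls in $\LF$ satisfying $\sL(P)^TX+\sN(P)u=0$.
\end{theorem}

\begin{proof}
Since $J(x;\cdot)$ is a continuous quadratic functional on $\LF$, a control is a saddle point if and only if it is a critical point and (\ref{CC}) holds. If $(P,\Th)$ is a stabilizing pair, then (\ref{ito}) and (\ref{factor}) give
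$$J(x;u)=\lan Px,x\ran+\E\int_0^\infty\lan\sN(P)(u-\Th X),u-\Th X\ran dt.$$
The map $u\mapsto u-\Th X$ is an affine homeomorphism of $\LF$. So the critical points are the controls with $\sN(P)(u-\Th X)=0$, that is, $\sL(P)^TX+\sN(P)u=0$. The outcome $u=\Th X$ is one of them. This proves the sufficiency and the last assertion.

For the necessity, let $u$ be a saddle point at $x$. Let $(Y,Z)$ be given by Lemma \ref{bsde} with $\varphi=QX+S^Tu$, and put $\omega=(X;u;Y;Z)$. Let $X^v$ be the state with initial value $0$ and control $v$. It\^o's formula for $\lan X^v,Y\ran$ shows that the derivative of $J(x;\cdot)$ at $u$ in the direction $v$ is $2\E\int_0^\infty\lan\bH\omega,v\ran dt$. Hence $\bH\omega=0$. By Theorem \ref{core}, there is a stabilizing pair $(P,\Th)$.

It remains to prove (\ref{sign}). Let $\Phi$ be the fundamental matrix of the closed-loop system, and write $\Th=(\Th_1;\Th_2)$. By the first paragraph, $\Th\Phi x$ is a saddle point at $x$ with value $\lan Px,x\ran$. Letting Player 2 deviate to $0$, we get
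\begin{equation}\label{dev}
J(x;(\Th_1\Phi x;0))\les\lan Px,x\ran,\qquad x\in\R^n.
\end{equation}
Fix $a\in\R^{m_1}$ and $h>0$, and let $\Phi^h$ be the copy of $\Phi$ driven by $W(h+\cdot)-W(h)$. Start from $X(0)=0$. Use $u_2=0$ throughout, $u_1=a$ on $[0,h]$, and $u_1(h+t)=\Th_1\Phi^h(t)X(h)$ for $t>0$. By (\ref{CC}), the independence of increments, (\ref{dev}) and It\^o's formula,
\begin{align*}
0\les J(0;u)&\les\E\int_0^h\lan\Xi\xi,\xi\ran dt+\E\lan PX(h),X(h)\ran\\
&=\E\int_0^h\lan\Xi_P\xi,\xi\ran dt=h\lan\sN_{11}(P)a,a\ran+o(h).
\end{align*}
Hence $\sN_{11}(P)\ges0$. Exchanging the players gives $\sN_{22}(P)\les0$.
\end{proof}

\section{Computation of Saddle Points}

System (\ref{LMI}) need not have a strictly feasible point, so general results on semidefinite programming do not by themselves give a complexity bound. Proposition \ref{error} removes this obstacle.

\begin{theorem}\label{alg}
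There is a deterministic algorithm with the following properties. Its input consists of rational coefficients $A,B,C_k,D_k,\Xi$ and positive integers $\rho$ and $1/\e$. Its running time is polynomial in the bit length of the coefficients, $\log\rho$ and $\log(1/\e)$. It does one of the following:

{\rm(a)} It reports, correctly, that there is no saddle gain of energy at most $\rho$.

{\rm(b)} It returns rational matrices $\hat P,\hat\Th,\Delta$, with $|\Delta|\les\e$, such that $(\hat\Th,0)$ is a closed-loop saddle point, with value $\lan\hat Px,x\ran$, of the game with weight $\Xi+\Delta$.

If there is a saddle gain of energy at most $\rho$, then {\rm(b)} occurs and $\hat P$ is within $\e$ of the stabilizing solution.
\end{theorem}

\begin{proof}
Choose an integer $\kappa\ges\rho$ as in Section 3, of polynomial bit length. Put $r=\kappa^{c_1}$ and $\delta=\e^2\kappa^{-c_2}\les\frac12$, with absolute integers $c_1,c_2$ to be fixed below. Let $\mathcal K$ be the set of $(\G,P)\in\dbS^\nu\times\dbS^n$ satisfying (\ref{approx}) and
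$$\tr\G\les r,\qquad\sN_{11}(P)\ges-\delta I,\qquad\sN_{22}(P)\les\delta I.$$
By a Schur complement, $\mathcal K$ is defined by rational LMIs. It lies in a ball of radius $\lesssim1$, because (\ref{approx}) bounds $PP^T$ by a block of $\La(\G)+\delta I$.

Suppose for the moment that there is a saddle gain $\Th_*$ of energy at most $\rho$. Let $(\G_*,P_*)$ be the solution of (\ref{LMI}) built from it by (\ref{lift}) and (\ref{gram}). The first assertion of Proposition \ref{error} gives $\tr\G_*\lesssim1$. Fix $c_1$ so that this bound implies $\tr\G_*\les r-1$. Near $(\G_*,P_*)$, the functions defining $\mathcal K$ are Lipschitz with constant $\lesssim1$. All constraints other than $\G\ges0$ hold at $(\G_*,P_*)$ with slack at least $\delta$. Hence $\mathcal K$ contains the ball with center $(\G_*+tI,P_*)$ and radius $t=\delta\kappa^{-c_3}$, for an absolute $c_3$.

Symmetric Gaussian elimination provides an exact polynomial-time separation oracle for $\mathcal K$. We run the ellipsoid method \cite[Theorem 3.2.1]{GLS} with this oracle. In polynomial time it either finds a rational point $(\G,\hat P)\in\mathcal K$, or shows that $\mathcal K$ has smaller volume than a ball of radius $t$. In the latter case we report (a).

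In the former case, Lemma \ref{gain} applies to $\G^\circ$. Thus $\hat\Th=\G_{ux}\G_{xx}^{-1}$ is a stabilizer, and $|\hat\Th|+|\G_{xx}^{-1}|\lesssim1$. Define
$$\Psi=(I;\hat\Th)^T\Xi_{\hat P}(I;\hat\Th),\qquad\Upsilon=\sL(\hat P)^T+\sN(\hat P)\hat\Th,\qquad\mathcal J=\diag(I_{m_1},-I_{m_2}),$$
$$O=\begin{pmatrix}I&0\\-\hat\Th&I\end{pmatrix},\qquad
\Delta=O^T\begin{pmatrix}-\Psi&-\Upsilon^T\\-\Upsilon&\delta\mathcal J\end{pmatrix}O.$$
Then $\Xi_{\hat P}+\Delta=O^T\diag\big(0,\sN(\hat P)+\delta\mathcal J\big)O$. So $(\hat P,\hat\Th)$ is a stabilizing pair satisfying (\ref{sign}) for the weight $\Xi+\Delta$. If $|\Delta|\les\e$, we return these matrices, and (b) holds by Lemma \ref{syz}. Otherwise we report (a).

It remains to check that this last test is passed when $\Th_*$ exists. Proposition \ref{error} and inequality (\ref{resid}), which holds for $\hat\Th$ by Lemma \ref{gain}, give
$$|\hat P-P_*|+|\sL(P_*)^T+\sN(P_*)\hat\Th|\lesssim\sqrt\delta.$$
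By (\ref{factor}), $|\Xi_{\hat P}(I;\hat\Th)|\lesssim\sqrt\delta$, and hence $|\Delta|\lesssim\sqrt\delta$. The implied exponents do not depend on $c_2$. For $c_2$ large enough, we obtain $|\Delta|\les\e$ and $|\hat P-P_*|\les\e$.
\end{proof}

Theorem \ref{alg} does not decide solvability exactly in polynomial time, and its running time involves $\log\rho$. The next result explains both restrictions. The problem PosSLP \cite{ABKM} asks whether the integer computed from $1$ by a given program of additions, subtractions and multiplications is positive. It is not known to belong to NP.

\begin{proposition}\label{hard}
{\rm PosSLP} reduces in polynomial time to deciding closed-loop solvability. Moreover, there are solvable games whose stabilizing solution is an integer matrix with exponentially many digits.
\end{proposition}

\begin{proof}
Since $ab=\frac14(a+b)^2-\frac14(a-b)^2$, we may assume that the program computes numbers $v_1,\dots,v_s$, where each $v_g$ equals $1$, $v_a\pm v_b$ or $\frac14v_a^2$, with $a,b<g$. The output $v_s$ is an integer.

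Take state coordinates $x_g^\sigma$, for $1\les g\les s$ and $\sigma=\pm1$, and let $A=-\frac12I$, $B=0$. For a coordinate $j$ and a linear form $\ell$ in $(x;u)$, adding the {\it channel} $(j,\ell)$ means adding $\ell\,dW_k$ to the equation for $j$, with a new component $W_k$. This adds $P_{jj}\ell^2$ to the quadratic form of $\Xi_P$. Starting from zero cost, do the following for each $g$ and $\sigma$, where $x=x_g^\sigma$.
\begin{itemize}
\item If $v_g=1$, add $\sigma x^2$ to the running cost.
\item If $v_g=v_a\pm v_b$, add the channels $(x_a^\sigma,x)$ and $(x_b^{\pm\sigma},x)$.
\item If $v_g=\frac14v_a^2$, introduce a scalar control $w=w_g^\sigma$, owned by Player 1 if $\sigma=-1$ and by Player 2 if $\sigma=1$. Add $-16\sigma w^2$ to the running cost, and add the channels $(x_a^{+1},x+w)$ and $(x_a^{-1},x-w)$.
\end{itemize}
Finally, give Player 1 a scalar control $u_0$, add $-u_0^2$ to the running cost, and add the channel $(x_s^{+1},u_0)$.

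Let $P$ be diagonal, with entry $\sigma v_g$ at $x_g^\sigma$. The quadratic form of $\Xi_P$ is then
$$(v_s-1)u_0^2-\sum_{g,\sigma}16\sigma\big(w_g^\sigma-\tfrac18\sigma v_ax_g^\sigma\big)^2,$$
where the sum is over the steps of the form $v_g=\frac14v_a^2$. The feedback $u_0=0$, $w_g^\sigma=\frac18\sigma v_ax_g^\sigma$ therefore satisfies $\Xi_P(I;\Th)=0$. Under this feedback, the noise acting on $x_a^\sigma$ involves only coordinates with $g>a$. So the second moments of the coordinates solve a triangular linear system with diagonal $-1$, and $\Th$ is a stabilizer. By the uniqueness in Corollary \ref{param}, the game is closed-loop solvable if and only if this $P$ satisfies (\ref{sign}), that is, $v_s\ges1$. Repeated squaring of $2$ proves the second assertion.
\end{proof}

\section{Examples}

The first example applies the criterion to a problem whose ARE has a solution but no stabilizing one. The second shows that neither (\ref{CC}) nor the stability hypothesis can be dropped from Theorem \ref{open}.

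\begin{example}
Take the data of \cite[Example 6.1]{SYZ}: $n=m_1=d=1$, $m_2=0$, and
$$A=-2,\quad B=-1,\quad C=2,\quad D=1,\quad Q=2,\quad S=0,\quad R=-\tfrac12.$$
Suppose that $(\G,P)$ solves (\ref{LMI}). The constraint $\bH\G=0$ allows us to replace $z$ by $y+\frac12u$. The entries of $\La=\La(\G)$ then satisfy
\begin{gather*}
\La_{11}=-\G[u(u+2x)],\qquad\La_{11}-\La_{12}=-\tfrac12\G[(u+2x)^2],\\
\La_{11}-2\La_{12}+\La_{22}=-\G\big[(y-2x-\tfrac12u)^2\big].
\end{gather*}
Since $\La\ges0$, the third identity forces $\La(1;-1)=0$. The second then gives $\G[(u+2x)^2]=0$, and the first gives $\La_{11}=0$. This contradicts $\La_{11}\ges1$. So (\ref{LMI}) is infeasible, in agreement with \cite{SYZ}.
\end{example}

\begin{example}\label{ex2}
Consider
$$\dot X=aX+u_1+u_2,\qquad J=\E\int_0^\infty\big(qX^2+u_1^2-u_2^2\big)dt.$$
The equation $\Xi_P(I;\Th)=0$ reads $2aP+q=0$, $\Th=(-P;P)$, so that $A_\Th=a$. Hence the game is closed-loop solvable if and only if $a<0$.

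Let $(a,q)=(-1,2)$. For $x=0$, $u_1=0$ and $u_2=e^{-t/2}$, one has $J=\frac43-1>0$. Thus (\ref{CC}) fails, and the game is closed-loop but not open-loop solvable. In a finite horizon this phenomenon goes back to Schmitendorf \cite{Sc}.

Now let $(a,q)=(1,\frac12)$. The admissible unilateral deviations of either player form the space $\mathcal V$ of those $v\in\LF$ for which the solution of $\dot X=X+v$, $X(0)=0$, belongs to $\LF$. On this space $\|v\|^2=\|\dot X\|^2+\|X\|^2\ges\|X\|^2$, so $\mathcal V$ is closed. Fix a control $u^0$ that is admissible for $x$. On $u^0+\mathcal V\times\mathcal V$, the functional $J$ is continuous, uniformly convex in $u_1$ and uniformly concave in $u_2$. It therefore has a saddle point there, and this is an open-loop saddle point of the game. So this stabilizable game is open-loop but not closed-loop solvable.
\end{example}

\end{document}
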